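\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathcal R}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\bb}{\mathfrak b}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\cp}{Cap}

\title{The exact phase diagram of chase-escape with death on every tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In chase-escape with death, red particles spread at rate $\lambda$, die at rate $\rho$, and are overtaken by adjacent blue particles at rate $1$. The phase diagram was known on $d$-ary trees, where the coexistence threshold was described implicitly. We find the phase on every locally finite tree for all $\lambda,\rho>0$, critical cases included, and give the threshold in closed form. Blue survives with positive probability if and only if Bernoulli percolation with parameter $4\lambda/(\rho j)^2$ does, where $j$ is the first positive zero of the Bessel function of order $(1+\lambda)/\rho$. The comparison with percolation extends to distance-dependent rates.
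\end{abstract}

\maketitle

\section{Introduction}

\emph{Chase-escape with death} (CED) is a predator-prey model in which every vertex of a graph is white, red, blue, or dead. A red vertex turns each of its white neighbors red at rate $\lambda>0$, and a blue vertex turns each of its red neighbors blue at rate $1$. A red vertex also dies at rate $\rho>0$. Blue and dead vertices never change. The process with $\rho=0$ is called \emph{chase-escape} (CE).

Beckman, Cook, Eikmeier, Hern\'andez-Torres, and Junge \cite{ced} introduced CED and described its phases on the $d$-ary tree $\T_d$. Their argument uses the self-similarity of $\T_d$, and it characterizes the critical death rate through the radius of convergence of a power series. We remove all regularity assumptions on the tree and compute the critical death rate.

\subsection{Results}

Throughout, $T$ is an infinite, locally finite tree with root $o$. Its degrees may be unbounded and it may have leaves. We attach an extra vertex $\bb$ as the parent of $o$, write $|v|$ for the distance from $\bb$ to $v$, and set $T_n=\{v\in T\colon |v|=n\}$. At time zero $\bb$ is blue, $o$ is red, and all other vertices are white. Let $\R$ and $\B$ be the sets of vertices of $T$ that are red, respectively blue, at some time. Put $A=\{|\R|=\infty\}$ and $B=\{|\B|=\infty\}$, so that $B\subseteq A$. Following \cite{ced}, the phases are
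\begin{itemize}
\item \emph{coexistence}: $P(B)>0$;
\item \emph{escape}: $P(A)>0=P(B)$;
\item \emph{extinction}: $P(A)=0$;
\end{itemize}
and the critical values are
\[
\rho_c=\inf\{\rho>0\colon P_{\lambda,\rho}(B)=0\},\qquad
\rho_e=\inf\{\rho>0\colon P_{\lambda,\rho}(A)=0\}.
\]

Let $\C_p$ be the set of vertices of $T$ that are joined to $\bb$ when each edge is kept independently with probability $p$, and let $\theta_T(p)=P(|\C_p|=\infty)$. Lyons \cite{lyons90} proved that the critical probability of this percolation is $1/\br(T)$, where $\br(T)$ is the \emph{branching number} of $T$. The reader may take this as the definition. Since $\br(\T_d)=d$, we write $d=\br(T)$ in general, and set
\[
\lambda_c^\pm=2d-1\pm2\sqrt{d^2-d},\qquad
\Lambda=(\lambda_c^-,\lambda_c^+)=\{\lambda\colon (1+\lambda)^2<4\lambda d\}.
\]
Finally, $j_\nu$ denotes the first positive zero of the Bessel function $J_\nu$. Our first result is the phase diagram.

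\begin{thm}\label{thm:main}
Let $T$ have branching number $d\in(1,\infty)$ and fix $\lambda>0$.
\begin{enumerate}[label=(\roman*)]
\item We have $\rho_c<\rho_e=\lambda(d-1)$. If $\lambda\notin\Lambda$, then $\rho_c=0$. If $\lambda\in\Lambda$, then $\rho_c$ is the unique positive solution of
\begin{equation}\label{eq:rhoc}
\rho\, j_{(1+\lambda)/\rho}=2\sqrt{\lambda d}.
\end{equation}
\item There is coexistence for $0<\rho<\rho_c$, escape for $\rho_c<\rho<\rho_e$, and extinction for $\rho>\rho_e$.
\item If $\theta_T(1/d)=0$, there is extinction at $\rho_e$ and, for $\lambda\in\Lambda$, escape at $\rho_c$. If $\theta_T(1/d)>0$, there is escape at $\rho_e$ and, for $\lambda\in\Lambda$, coexistence at $\rho_c$.
\end{enumerate}
\end{thm}

For $T=\T_d$ this is \cite[Theorem 1]{ced} together with the new formula \eqref{eq:rhoc}. The first alternative in (iii) also holds for almost every infinite Galton--Watson tree with offspring mean $d\in(1,\infty)$, with no further moment assumption. The second alternative occurs on some trees of bounded degree, and then $P(B)$ jumps to zero just after $\rho_c$. See Remark \ref{rem:examples}.

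Theorem \ref{thm:main} follows from a quantitative comparison with percolation. Define
\begin{equation}\label{eq:pq}
p=\frac{4\lambda}{\rho^2\,j_{(1+\lambda)/\rho}^2},\qquad q=\frac{\lambda}{\lambda+\rho}.
\end{equation}

\begin{thm}\label{thm:perc}
Fix $\lambda,\rho>0$. Then $0<p<q<1$, and there is a finite $K=K(\lambda,\rho)$ such that, for every tree $T$ and every set $S$ of its vertices,
\begin{align}
K^{-1}P(\C_p\cap S\neq\emptyset)&\le P(\B\cap S\neq\emptyset)\le K P(\C_p\cap S\neq\emptyset),\label{eq:blue}\\
K^{-1}P(\C_q\cap S\neq\emptyset)&\le P(\R\cap S\neq\emptyset)\le K P(\C_q\cap S\neq\emptyset).\label{eq:red}
\end{align}
In particular, $P(B)$ is within a factor $K$ of $\theta_T(p)$, and $P(A)$ is within a factor $K$ of $\theta_T(q)$. The constant $K$ is bounded on compact subsets of $(0,\infty)^2$.
\end{thm}

In the terminology of Peres \cite{peres}, $\B$ and $\C_p$ are \emph{intersection-equivalent}. The theorem also settles the trees left out of Theorem \ref{thm:main}: there is always extinction if $\br(T)=1$, and always coexistence if $\br(T)=\infty$.

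The next result gives critical exponents. It sharpens \cite[Theorem 2]{ced}, according to which $E|\B|$ is infinite at $\rho_c$ and finite above it. We write $\asymp$ when the ratio of the two sides is bounded away from zero and infinity.

\begin{thm}\label{thm:exponents}
Let $T=\T_d$ with $d\ge2$, and fix $\lambda\in\Lambda$.
\begin{enumerate}[label=(\roman*)]
\item $P(B)\asymp\rho_c-\rho$ as $\rho\uparrow\rho_c$, and $E|\B|\asymp(\rho-\rho_c)^{-1}$ as $\rho\downarrow\rho_c$.
\item If $\rho=\rho_c$, then $P(\B\cap T_n\ne\emptyset)\asymp n^{-1}$ and $P(|\B|\ge n)\asymp n^{-1/2}$.
\end{enumerate}
\end{thm}

It was shown in \cite[Theorems 3 and 4]{ced} that $\rho_c$ is smooth in $\lambda$, and that the limit points of $\rho_c/\sqrt{\lambda d}$ as $d\to\infty$ lie in $[1/\sqrt2,\sqrt2]$. From \eqref{eq:rhoc} we obtain the limit and the shape of the curve. Let $\chi=1.8557\ldots$ be the constant in the expansion \eqref{eq:airy} below.

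\begin{thm}\label{thm:curve}
Let $d\in(1,\infty)$.
\begin{enumerate}[label=(\roman*)]
\item On $\Lambda$, the function $\lambda\mapsto\rho_c(\lambda)$ is real analytic and satisfies $\rho_c(1/\lambda)=\rho_c(\lambda)/\lambda$. It increases strictly up to a unique maximum and then decreases strictly.
\item As $\lambda\in\Lambda$ tends to either endpoint,
\[
\rho_c\sim(1+\lambda)\,\chi^{-3/2}\Big(\frac{2\sqrt{\lambda d}}{1+\lambda}-1\Big)^{3/2}.
\]
\item For fixed $\lambda$ and $d\to\infty$, $\rho_c=(2/j_0)\sqrt{\lambda d}+O(1)$, where $2/j_0=0.8316\ldots$.
\end{enumerate}
\end{thm}

Our last result concerns \emph{distance-dependent chase-escape}, introduced by Hern\'andez-Torres, Junge, Ray, and Ray \cite{dd}. Here a red vertex at distance $k$ from its nearest blue ancestor spreads at rate $\lambda_k\ge0$ and dies at rate $\rho_k\ge0$. Let $M$ be the radius of convergence of the generating function of the associated weighted Catalan numbers, defined in Section \ref{sec:gap}.

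\begin{thm}\label{thm:dd}
Suppose that $\lambda_1>0$ and that
\begin{equation}\label{eq:H}
\sum_{k\ge1}\rho_k=\infty\qquad\text{or}\qquad\lim_{k\to\infty}\lambda_k=0.
\end{equation}
Then $1<M<\infty$, and \eqref{eq:blue} holds on every tree with $p=1/M$ and a constant that depends only on the rates. Moreover, $E|\B|\asymp\sum_n|T_n|M^{-n}$. In particular, coexistence occurs on $T$ if and only if $\theta_T(1/M)>0$, and on $\T_d$ if and only if $M<d$.
\end{thm}

The main theorem of \cite{dd} states, under hypotheses stronger than \eqref{eq:H}, that $E|\B|=\infty$ on $\T_d$ if and only if $M\le d$. It does not address coexistence itself. Some condition like \eqref{eq:H} is necessary: for CE with $\lambda<1$, no percolation parameter describes survival on all trees. See Remarks \ref{rem:hyp} and \ref{rem:CE}.

\subsection{Proof methods}

As in \cite{ced}, we follow the gap between red and blue along a single path. The probability that the gap returns to $1$ after $n$ red steps is a weighted Catalan number. For CED we recognize the generating function of these numbers as a ratio of Bessel functions, which identifies $1/M$ with the parameter $p$ at \eqref{eq:pq}. Decomposing the path of the gap at its minimum then gives
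\[
P(x\in\B)\asymp p^{|x|}\qquad\text{and}\qquad P(x,y\in\B)\le Kp^{|x|+|y|-|x\wedge y|},
\]
where $x\wedge y$ is the last common ancestor of $x$ and $y$. The one-point estimate in \cite{ced} loses a power of $|x|$, and such a loss is too large at criticality on a general tree. Our estimates yield the lower bound in \eqref{eq:blue} by the second moment method.

For the upper bound, a first moment bound is not sharp and there is no embedded Galton--Watson process. We work with the conditional probability $Q_v$ that blue reaches $S$ through $v$, given the history of the path to $v$. The expectation of $Q_v+Q_v^2/2$ turns out to be a subsolution of the series and parallel laws of an electrical network. It is therefore bounded by an effective conductance, which a theorem of Lyons \cite{lyons92} converts into a percolation probability.

\subsection{History and context}

Kordzakhia \cite{kordzakhia} found the threshold $\lambda_c^-$ for CE on regular trees, and Durrett, Junge, and Tang \cite{djt} gave a shorter proof with Catalan numbers. Bordenave \cite{bordenave} extended the result to a class of trees that includes Galton--Watson trees. Kortchemski \cite{kortchemski} studied that setting through a coupling with killed branching random walk. On $\T_d$, Bordenave showed that the survival probability of CE vanishes faster than any power of $\lambda-\lambda_c^-$. Theorem \ref{thm:exponents} shows that death replaces this behavior with the mean-field behavior of percolation.

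The closest earlier works are \cite{ced} and \cite{dd}, both of which treat only $d$-ary trees. We take from them the gap chain, its link with weighted Catalan numbers, the splitting of a trajectory at the time red reaches a given site, and the use of meromorphic continuation together with Pringsheim's theorem. The connection between Bessel ratios, continued fractions, and weighted Dyck paths is classical; see Kim and Stanton \cite{ks} for an account. To our knowledge it has not been applied to CED.

The capacity criterion for independent percolation is due to Lyons \cite{lyons92}. Bounding a tree recursion by an electrical one is a method used by Marchal \cite{marchal} for percolation and by Pemantle and Peres \cite{pp} for the Ising model. We adapt it to a process in which the fate of a vertex depends on its whole ancestral line. The upper bound in \eqref{eq:red} is an instance of Kuulasmaa's comparison of epidemics with percolation \cite{kuulasmaa}.

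\section{CED along a path}\label{sec:line}

In Sections \ref{sec:line}--\ref{sec:tree} we allow distance-dependent rates that satisfy the hypotheses of Theorem \ref{thm:dd}. CED is the case $\lambda_k\equiv\lambda$, $\rho_k\equiv\rho$. If some $\lambda_k$ is zero, then no red vertex is ever farther than $k$ from blue. In that case we may, and do, take all later spreading rates to be zero.

\subsection{Construction}

Give each $v\in T$ three mean one exponential variables $\xi_v,\eta_v,\zeta_v$, all independent. Let $\ell_t(v)$ be the distance at time $t$ from $v$ to its nearest blue strict ancestor. We build the trajectories of the vertices by induction on $|v|$. Let $u$ be the parent of $v$. If $v\ne o$, then $v$ turns red at the time $t$, if there is one, at which
\begin{equation}\label{eq:hazard}
I_u(t):=\int_0^t\lambda_{\ell_s(u)}\ind\{u\text{ is red at time }s\}\,ds
\end{equation}
reaches $\xi_v$. A red vertex $v$ turns blue once it has spent time $\eta_v$ being red with a blue parent. It dies once the integral of $\rho_{\ell_s(v)}$ over its red period reaches $\zeta_v$. Only the earlier of these two transitions takes place.

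Let $T^v$ consist of $v$ and its descendants. Let $\F_u$ be generated by the trajectories of $u$ and its ancestors, so that $\F_\bb$ is trivial. The construction has two consequences.
\begin{itemize}
\item Given $\F_u$, the processes on the subtrees $T^v$, as $v$ ranges over the children of $u$, are independent.
\item The process on the path from $\bb$ to $v$ is a copy of the process on $\{0,1,\dots,|v|\}$ started with $0$ blue and $1$ red.
\end{itemize}

\subsection{The gap chain}\label{sec:gap}

Consider the process on $\{0,1,2,\dots\}$. A configuration has \emph{gap} $k$ if it consists of an interval of blue sites, followed by $k$ red sites, followed by white sites. Set
\[
D_k=\rho_1+\dots+\rho_k,\qquad
\alpha_k=\frac{\lambda_k}{1+\lambda_k+D_k},\qquad
\beta_k=\frac1{1+\lambda_k+D_k}.
\]
From gap $k\ge1$, the next transition is a \emph{rise} to gap $k+1$ with probability $\alpha_k$, a \emph{fall} to gap $k-1$ with probability $\beta_k$, and a death otherwise. The \emph{weight} of a path of rises and falls is the product of these probabilities.

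Let $g_k(z)$ be the sum, over paths from $k$ to $k$ that never go below $k$, of the weight times $z^{\#\text{rises}}$. Put $a_k=\alpha_k\beta_{k+1}$. Splitting at the first return to $k$ gives
\begin{equation}\label{eq:rec}
g_k=1+a_kz\,g_{k+1}g_k.
\end{equation}
The coefficients of $g_1(z)=\sum_{n\ge0}C_nz^n$ are the \emph{weighted Catalan numbers} of \cite{ced,dd}, and $M$ is the radius of convergence of $g_1$. Thus $C_n$ is the probability that, starting from gap $1$, there is a time at which the gap is $1$ and the last blue site is $n$.

Now start with $0$ blue and gap $i\ge1$. For $m\ge i$, let $b(i,m)$ be the probability that site $m$ turns blue. When $m=i$, blue must cross the $i$ red sites before any of them dies. Hence
\[
b(i,i)=\sigma_i:=\prod_{k=1}^i\frac1{1+D_k}.
\]
For $m>i$, let $\pi(i,m,h)$ be the probability that $m$ turns red before any death occurs and that the gap then equals $h$. Sites beyond $m$ have no influence on $m$, so
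\begin{equation}\label{eq:stages}
b(i,m)=\sum_{h\ge2}\pi(i,m,h)\,\sigma_h.
\end{equation}

\begin{lemma}\label{lem:paths}
For $i\ge1$ and $h\ge2$ we have, as formal power series,
\begin{equation}\label{eq:paths}
\sum_{m>i}\pi(i,m,h)z^{m-i}
=\sum_{l=1}^{\min(i,h-1)}\ \prod_{k=l+1}^{i}\big(\beta_kg_k(z)\big)\prod_{k=l}^{h-1}\big(\alpha_kz\,g_k(z)\big).
\end{equation}
\end{lemma}

\begin{proof}
The number $\pi(i,m,h)$ is the total weight of the positive paths from $i$ to $h$ that have $m-i$ rises and end with a rise. Let $l$ be the minimum of such a path. Cut the path at its first visits to $i-1,\dots,l$, and then just after its last departures from $l,\dots,h-1$. Each piece of the first kind is a path counted by $g_k$ followed by a fall, for $k=i,\dots,l+1$. Each piece of the second kind is a path counted by $g_k$ followed by a rise, for $k=l,\dots,h-1$. This decomposition is a bijection.
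\end{proof}

\section{Estimates for weighted Catalan numbers}\label{sec:cat}

\subsection{The first pole}

Define
\[
\epsilon_k=\sup_{l\ge k}\frac{\alpha_l}{1+D_{l+1}},\qquad w_r=\epsilon_1\cdots\epsilon_r,\qquad w_0=1.
\]
Hypothesis \eqref{eq:H} gives $\epsilon_k\downarrow0$. Therefore $\sum_rw_rx^r<\infty$ for every $x>0$. Note also that $a_k\le\epsilon_k$. An \emph{excursion} is a positive path that starts at $1$ and ends at its first return to $1$. Excursions have generating function $f(z)=a_1zg_2(z)$, and $g_1=\sum_{r\ge0}f^r$.

\begin{lemma}\label{lem:pole}
We have $1<M<\infty$ and $f(M)=1$. There are $M'>M$ and $c_0>0$ such that $\sup_{k\ge2}g_k(M')<\infty$ and
\begin{equation}\label{eq:Cn}
c_0M^{-n}\le C_n\le M^{-n}\qquad\text{for all }n\ge0.
\end{equation}
\end{lemma}

\begin{proof}
At most $4^n$ paths contribute to the coefficient of $z^n$ in $g_k$. Pairing rises with falls shows that each has weight at most $\epsilon_k^n$. So, given $x>0$, the series $g_k$ converges on $\{|z|\le x\}$ for large $k$, and $g_k(x)\to1$. By \eqref{eq:rec} we have $g_k=1/(1-a_kzg_{k+1})$, and the denominator equals $1$ at the origin. Downward induction shows that every $g_k$ extends meromorphically to every disc.

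Let $M_2>0$ be the radius of convergence of $g_2$. If $M_2<\infty$, then $M_2$ is a singularity by Pringsheim's theorem \cite[Theorem IV.6]{fs}, and hence a pole. If $M_2=\infty$, note that $f(x)\ge a_1x$ and $a_1>0$. In both cases $f$ increases continuously from $0$ to $\infty$ on $[0,M_2)$. Since $g_1(x)<\infty$ exactly when $f(x)<1$, we get $M<M_2$ and $f(M)=1$. The probability $f(1)$ of completing an excursion is at most $\alpha_1<1$, so $M>1$.

Take $M'\in(M,M_2)$. If $g_k(M')$ is finite then so is $g_{k+1}(M')$. This follows from \eqref{eq:rec} when $a_k>0$, while $g_{k+1}\equiv1$ when $a_k=0$. As $g_k(M')\to1$, the supremum over $k\ge2$ is finite.

Finally, $f(Mz)$ generates a probability distribution on the positive integers with finite mean and an atom at $1$. The numbers $C_nM^n$ form its renewal sequence. They lie in $(0,1]$ and have a positive limit by the discrete renewal theorem. This proves \eqref{eq:Cn}.
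\end{proof}

\subsection{Constant rates}

Let $j_\nu=j_{\nu,1}<j_{\nu,2}<\cdots$ be the positive zeros of $J_\nu$.

\begin{prop}\label{prop:bessel}
For CED, with $\nu=(1+\lambda)/\rho$,
\[
C_n=\sum_{r\ge1}\frac{4(\nu+1)}{j_{\nu,r}^2}\bigg(\frac{4\lambda}{\rho^2j_{\nu,r}^2}\bigg)^n.
\]
Hence $1/M$ is the number $p$ at \eqref{eq:pq}, and \eqref{eq:Cn} holds with $c_0=4(\nu+1)/j_\nu^2$.
\end{prop}

\begin{proof}
For $\mu>0$, the series and product formulas for $J_\mu$ \cite[\S3.1, \S15.41]{watson} read
\[
\J_\mu(t):=\Gamma(\mu+1)t^{-\mu/2}J_\mu(2\sqrt t)
=\sum_{n\ge0}\frac{(-t)^n}{n!\,(\mu+1)\cdots(\mu+n)}
=\prod_{r\ge1}\Big(1-\frac{4t}{j_{\mu,r}^2}\Big).
\]
Comparing coefficients gives
\[
\J_{\mu+1}=\J_\mu+\frac{t\,\J_{\mu+2}}{(\mu+1)(\mu+2)},\qquad
\J_\mu'=-\frac{\J_{\mu+1}}{\mu+1}.
\]
Put $t=\lambda z/\rho^2$, so that $a_kz=t/((\nu+k)(\nu+k+1))$. By the first identity, the power series $\J_{\nu+k}(t)/\J_{\nu+k-1}(t)$, $k\ge1$, satisfy \eqref{eq:rec}. The system \eqref{eq:rec} determines all coefficients of all the $g_k$, by induction on the degree. So these ratios are the $g_k$. The second identity and the product formula now give
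\[
g_1(z)=-(\nu+1)\frac{\J_\nu'(t)}{\J_\nu(t)}=\sum_{r\ge1}\frac{4(\nu+1)}{j_{\nu,r}^2-4\lambda z/\rho^2}.
\]
It remains to expand in powers of $z$.
\end{proof}

\subsection{Paths with arbitrary endpoints}

We return to general rates and write $p=1/M$, in agreement with \eqref{eq:pq}. Define the finite constants
\[
G=\sup_{k\ge2}g_k(M),\qquad L=MG,\qquad W=\sum_{h\ge1}h^3L^{3h}w_{h-1}.
\]
They satisfy $1\le G\le L\le W$.

\begin{lemma}\label{lem:bounds}
For $m\ge i\ge1$ we have $b(i,m)\le W\,iL^i\sigma_i\,p^m$. For $m,h\ge2$ we have $\pi(1,m,h)\sigma_h\le L^hw_{h-1}p^m$.
\end{lemma}

\begin{proof}
If $U$ is a power series with nonnegative coefficients, then its $n$th coefficient is at most $U(M)M^{-n}$. By \eqref{eq:Cn}, the $n$th coefficient of $g_1U$ obeys the same bound. The factor $g_1$ occurs at most once in each term of \eqref{eq:paths}. Since $\beta_k\le1/(1+D_k)$, we obtain for $m>i$
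\[
\pi(i,m,h)\le M^{i-m}\sum_{l=1}^{\min(i,h-1)}G^{i-l}\,\frac{\sigma_i}{\sigma_l}\,L^{h-l}\prod_{k=l}^{h-1}\alpha_k.
\]
The $\epsilon_k$ are nonincreasing, so $(\sigma_h/\sigma_l)\prod_{k=l}^{h-1}\alpha_k\le\epsilon_l\cdots\epsilon_{h-1}\le w_{h-l}$. Therefore
\[
\pi(i,m,h)\sigma_h\le L^i\sigma_i\,p^m\sum_{l=1}^{\min(i,h-1)}L^{h-l}w_{h-l}.
\]
Taking $i=1$ gives the second claim. Summing over $h$ and using \eqref{eq:stages} gives the first claim for $m>i$. For $m=i$ it holds because $b(i,i)=\sigma_i$ and $Lp\ge1$.
\end{proof}

The next lemma is needed only when $\rho_1=0$, so it plays no part in the results for CED. Recalling \eqref{eq:hazard}, call a vertex $u$ \emph{quick} if $I_u(\infty)\le\log2$. We count $\bb$ as quick. For $v\in T$, let $N_v\ge1$ be the distance from $v$ to its nearest quick strict ancestor.

\begin{lemma}\label{lem:quick}
There are $s>1$ and $K_0<\infty$, depending only on the rates, such that $E[s^{N_v};\,v\in\B]\le K_0p^{|v|}$ for all $v\in T$.
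\end{lemma}

\begin{proof}
We work on the line and may assume that $v=n\ge2$. Group the successive excursions of the gap into disjoint consecutive pairs. Call a pair \emph{fast} if its steps are rise, fall, rise, fall and it takes total time at most $(\log 2)/(\lambda_1+\lambda_2)$. Let $\gamma>0$ be the probability that the process begins with a fast pair. The site that turns blue at the last step of a fast pair turned red at its first step, and in between it was within distance $2$ of blue. So this site is quick.

For $m\ge2$, let $\tilde b_m$ be the probability that $m$ turns blue and no fast pair is completed before $m$ turns red. On this event, the path of the gap until $m$ turns red consists of pairs that are not fast, then at most one more excursion, then a piece that does not return to $1$. Arguing as for \eqref{eq:stages} and \eqref{eq:paths},
\[
\sum_{m\ge2}\tilde b_mz^{m-1}=\sum_{r\ge0}\big(f(z)^2-\gamma z^2\big)^r\,\big(1+f(z)\big)H(z),
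\]
where $f(z)^2-\gamma z^2$ has nonnegative coefficients and
\[
H(z)=\sum_{h\ge2}\sigma_h\,\alpha_1z\prod_{k=2}^{h-1}\big(\alpha_kz\,g_k(z)\big).
\]
Since $\sigma_h\alpha_1\cdots\alpha_{h-1}\le w_{h-1}$, Lemma \ref{lem:pole} gives $H(M')<\infty$. It also gives $f(M')<\infty$ and $f(M)^2-\gamma M^2<1$. By continuity, $\sum_m\tilde b_m(sM)^m<\infty$ for some $s>1$.

Suppose that $n$ turns blue. Let $k\le n-2$ be the last blue site at the end of the last fast pair completed before $n$ turns red, with $k=0$ if there is no such pair. Then $N_n\le n-k$. The strong Markov property, applied at the time when the gap is $1$ and the last blue site is $k$, gives
\[
E[s^{N_n};\,n\in\B]\le\sum_{k=0}^{n-2}C_k\,s^{n-k}\,\tilde b_{n-k}\le p^n\sum_{m\ge2}\tilde b_m(sM)^m.\qedhere
\]
\end{proof}

\section{$M$ and percolation}\label{sec:tree}

A \emph{finite antichain} is a finite nonempty set $S\subseteq T$ in which no vertex is a strict ancestor of another. Its \emph{capacity} is defined by
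\[
\cp_p(S)^{-1}=\min_\mu\sum_{x,y\in S}\mu(x)\mu(y)\,p^{-|x\wedge y|},
\]
where $\mu$ ranges over the probability measures on $S$. We use the following theorem from \cite{lyons92}; see also \cite[Section 4]{bpp}.

\begin{thm}[Lyons]\label{thm:lyons}
For every $p\in(0,1)$ and every finite antichain $S$,
\[
\cp_p(S)\le P(\C_p\cap S\ne\emptyset)\le2\cp_p(S).
\]
\end{thm}

The aim of this section is the same estimate for $\B$.

\begin{prop}\label{prop:cap}
Let $p=1/M$. There is $K_1<\infty$, depending only on the rates, such that for every tree and every finite antichain $S$,
\[
c_0^2W^{-3}\cp_p(S)\le P(\B\cap S\ne\emptyset)\le\tfrac92K_1\cp_p(S).
\]
If $\rho_1>0$, we may take $K_1=W^2(1+\rho_1)/\rho_1$.
\end{prop}

\subsection{The lower bound}

\begin{lemma}\label{lem:moments}
For all $x,y\in T$,
\[
c_0p^{|x|}\le P(x\in\B)\le W^2p^{|x|},\qquad
P(x,y\in\B)\le W^3p^{|x|+|y|-|x\wedge y|}.
\]
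\end{lemma}

\begin{proof}
We have $P(x\in\B)=b(1,|x|)\ge C_{|x|}$, so the first estimate follows from \eqref{eq:Cn} and Lemma \ref{lem:bounds}. It implies the second when $x\wedge y\in\{x,y\}$. Otherwise put $u=x\wedge y$. Conditional independence gives
\[
P(x,y\in\B)=E\big[P(x\in\B\mid\F_u)\,P(y\in\B\mid\F_u)\big].
\]
By the Cauchy--Schwarz inequality, it suffices to prove on the line that
\begin{equation}\label{eq:L2}
E\big[P(n+m\in\B\mid\F_n)^2\big]\le W^3p^{n+2m}\qquad\text{for }n,m\ge1.
\end{equation}

Restrict the process to $\{0,\dots,n+m\}$. Let $\tau\le\infty$ be the time at which $n$ turns blue, and let $\mathcal G$ be the history of the restricted process up to $\tau$. The sites $0,\dots,n$ do not change after $\tau$, so $\F_n\subseteq\mathcal G$. For $1\le i\le m$, let $E_i$ be the event that $\tau<\infty$ and that, at time $\tau$, the sites $n+1,\dots,n+i$ are red and the remaining sites beyond $n$ are white. Site $n+m$ can turn blue only if some $E_i$ occurs. By Jensen's inequality and the strong Markov property, the left side of \eqref{eq:L2} is at most
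\[
E\big[P(n+m\in\B\mid\mathcal G)^2\big]=\sum_{i=1}^mP(E_i)\,b(i,m)^2.
\]

On $E_i$, the site $n+i$ turned red before any death, with some gap $h>i$. Blue then advanced $h-i$ steps before any of the sites up to $n+i$ died, which has conditional probability $\sigma_h/\sigma_i$. So Lemma \ref{lem:bounds} gives
\[
P(E_i)\le\sum_{h>i}\pi(1,n+i,h)\frac{\sigma_h}{\sigma_i}\le\frac{p^n}{\sigma_i}\sum_{h>i}L^hw_{h-1}.
\]
Using that lemma again, together with $\sigma_i\le1$,
\[
\sum_{i=1}^mP(E_i)\,b(i,m)^2\le W^2p^{n+2m}\sum_{h\ge2}L^hw_{h-1}\sum_{i<h}i^2L^{2i}\le W^3p^{n+2m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Proposition \ref{prop:cap}]
Let $\mu$ attain the minimum in the definition of capacity, and put $Z=\sum_{x\in S}\mu(x)p^{-|x|}\ind\{x\in\B\}$. Lemma \ref{lem:moments} gives $EZ\ge c_0$ and $EZ^2\le W^3/\cp_p(S)$. Now use $P(Z>0)\ge(EZ)^2/EZ^2$.
\end{proof}

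\subsection{The upper bound}

For $v\in T$ with parent $u$, let $\kappa_v=P(v\in\B\mid\F_u)$.

\begin{lemma}\label{lem:weights}
There are a constant $K_1$, depending only on the rates, and $\F_v$-measurable random variables $\omega_v\in[0,1]$, $v\in T\cup\{\bb\}$, with the following property. For each $v\in T$ with parent $u$, the variable $\delta_v=\omega_v-\omega_u\kappa_v$ is positive and
\[
E[\delta_v^{-1};\,v\in\B]\le K_1p^{|v|}.
\]
If $\rho_1>0$, we may take $K_1=W^2(1+\rho_1)/\rho_1$.
\end{lemma}

\begin{proof}
If $\rho_1>0$, take $\omega_v\equiv1$. The event $\{v\in\B\}$ requires $\rho_1\eta_v\le\zeta_v$, and these clocks are independent of $\F_u$. Hence $\kappa_v\le1/(1+\rho_1)$, and Lemma \ref{lem:moments} gives the claim.

If $\rho_1=0$, take $\omega_\bb=0$ and $\omega_v=1-\frac12s^{-N_v}$, with $s$ from Lemma \ref{lem:quick}. When $u\in T$ is quick we have $\kappa_v\le P(\xi_v\le\log2)=\frac12$. So if $u$ is quick, including the case $u=\bb$, then $N_v=1$ and $\omega_u\kappa_v\le\frac12$. If $u$ is not quick, then $N_v=N_u+1$ and $\delta_v\ge\omega_v-\omega_u$. In both cases $\delta_v\ge\frac12(s-1)s^{-N_v}$, and we may take $K_1=2K_0/(s-1)$.
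\end{proof}

\begin{proof}[Proof of the upper bound in Proposition \ref{prop:cap}]
We may restrict the process to the finite tree formed by $S$ and its ancestors. For $v$ in this tree put
\[
Q_v=P(\B\cap S\cap T^v\neq\emptyset\mid\F_v),\qquad
F_v=E\big[Q_v+\tfrac12\omega_vQ_v^2\big].
\]
Then $P(\B\cap S\ne\emptyset)=Q_\bb\le F_\bb$. For $v\ne\bb$, the variable $Q_v$ vanishes outside $\{v\in\B\}$.

Fix $u\notin S$. Below, $v$ ranges over the children of $u$, and $\bar Q_v=E[Q_v\mid\F_u]$. Conditional independence gives $Q_u=1-\prod_v(1-\bar Q_v)$. For $\omega,x,y\in[0,1]$, the function $\Phi(x)=x+\frac12\omega x^2$ satisfies
\[
\Phi(x+y-xy)\le x+y-xy+\tfrac12\omega(x+y)^2\le\Phi(x)+\Phi(y).
\]
Applying this repeatedly with $\omega=\omega_u$ yields
\[
F_u\le\sum_vE\big[\bar Q_v+\tfrac12\omega_u\bar Q_v^2\big].
\]
The conditional Cauchy--Schwarz inequality gives $\bar Q_v^2\le\kappa_vE[Q_v^2\mid\F_u]$. As $\omega_u\kappa_v$ is $\F_u$-measurable, it follows that
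\[
F_u\le\sum_vE\big[Q_v+\tfrac12\omega_u\kappa_vQ_v^2\big]=\sum_v\Big(F_v-\tfrac12E[\delta_vQ_v^2]\Big).
\]
A second use of Cauchy--Schwarz, with $F_v\le\frac32EQ_v$ and Lemma \ref{lem:weights}, shows that
\[
\tfrac49F_v^2\le(EQ_v)^2\le E[\delta_v^{-1};\,v\in\B]\;E[\delta_vQ_v^2]\le K_1p^{|v|}E[\delta_vQ_v^2].
\]
Set $r_v=2p^{-|v|}/(9K_1)$. We have proved that
\begin{equation}\label{eq:sub}
F_u\le\sum_v\big(F_v-r_vF_v^2\big)\le\sum_v\frac{F_v}{1+r_vF_v}.
\end{equation}

Give resistance $r_v$ to the edge that joins $v$ to its parent. Let $\Gamma_u$ be the effective conductance from $u$ to $S$ within $T^u$. Then $\Gamma_u=\infty$ for $u\in S$, and $\Gamma_u=\sum_v(r_v+\Gamma_v^{-1})^{-1}$ otherwise. Induction from the leaves, using \eqref{eq:sub}, gives $F_u\le\Gamma_u$ for all $u$. A unit flow from $\bb$ to $S$ corresponds to a probability measure $\mu$ on $S$, so Thomson's principle gives
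\[
\frac1{\Gamma_\bb}=\min_\mu\sum_{v\ne\bb}r_v\,\mu(T^v)^2
\ge\min_\mu\sum_{x,y\in S}\mu(x)\mu(y)\,r_{x\wedge y}
=\frac{2}{9K_1\cp_p(S)}.
\]
Hence $P(\B\cap S\ne\emptyset)\le F_\bb\le\Gamma_\bb\le\frac92K_1\cp_p(S)$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:perc}, and \ref{thm:dd}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:dd}]
Lemma \ref{lem:pole} gives $1<M<\infty$. Theorem \ref{thm:lyons} and Proposition \ref{prop:cap} give \eqref{eq:blue} for finite antichains. Both $\B$ and $\C_p$ are closed under taking ancestors in $T$, so a finite set may be replaced by the antichain of its minimal elements. An infinite set is an increasing union of finite ones. Thus \eqref{eq:blue} holds for all $S$.

By local finiteness, the events $\{\B\cap T_n\ne\emptyset\}$ decrease to $B$, and likewise for percolation. So $P(B)$ is within a factor $K$ of $\theta_T(1/M)$. On $\T_d$ the latter is positive exactly when $M<d$. The estimate of $E|\B|$ follows from Lemma \ref{lem:moments}.
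\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:perc}]
CED satisfies \eqref{eq:H}, so \eqref{eq:blue} follows from Theorem \ref{thm:dd} and Proposition \ref{prop:bessel}. For CED the $a_k$ decrease in $k$. Hence $C_n\le(4a_1)^n$ and
\[
p\le4a_1<\frac{4\lambda}{(1+\lambda+\rho)^2}\le\frac{\lambda}{\lambda+\rho}=q.
\]
For the same reason $G=g_2(M)$, and $f(M)=1$ then gives $L=1/a_1$. Also $w_r\le1/(\rho^rr!)$ and $c_0=4(\nu+1)/j_\nu^2$. So $W$, $K_1$, and $1/c_0$ are bounded on compact sets of parameters.

We turn to \eqref{eq:red}. As before, we may assume that $S$ is a finite antichain, and the statement about $P(A)$ follows by taking limits. Call the edge from $u\in T$ to its child $v$ \emph{open} if $\xi_v/\lambda<\zeta_u/\rho$. This has probability $q$, and edges with distinct upper endpoints $u$ are independent. Let $\R^0$ be the open cluster of $o$. Then $\R\subseteq\R^0$, with equality on the event $O=\{\zeta_o/\rho<\eta_o\}$ that the root dies.

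Let $t_u=P(\R^0\cap S\cap T^u\ne\emptyset\mid u\in\R^0)$. For a strict ancestor $u\in T$ of a vertex of $S$, put $U=1-e^{-\lambda\zeta_u/\rho}$, which has mean $q$. With $v$ ranging over the children of $u$,
\[
t_u=1-E\prod_v(1-Ut_v)\le1-\prod_v(1-qt_v),
\]
because nonnegative decreasing functions of $U$ are positively correlated. Percolation satisfies this recursion with equality. By induction, $P(\R\cap S\ne\emptyset)\le t_o\le q^{-1}P(\C_q\cap S\ne\emptyset)$.

For the lower bound, note that $P(O)=\rho/(1+\rho)$ and that, given $O$, the lifetime of the root is exponential with rate $1+\rho$. With $c_1=\lambda\rho/((1+\rho)(1+\lambda+\rho))$ we therefore have
\[
P(O,\,x\in\R^0)\ge c_1q^{|x|},\qquad P(x,y\in\R^0)\le q^{|x|+|y|-|x\wedge y|-2}.
\]
The second inequality comes from ignoring one of the two edges at which the paths to $x$ and $y$ separate, if they do. The second moment method, applied to $\ind_O\sum_x\mu(x)q^{-|x|}\ind\{x\in\R^0\}$, gives $P(\R\cap S\ne\emptyset)\ge c_1^2q^2\cp_q(S)$. Theorem \ref{thm:lyons} completes the proof.
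\end{proof}

We need some known properties of $\nu\mapsto j_\nu$ on $[0,\infty)$. It is real analytic, since the positive zeros of $J_\nu$ are simple. It is concave \cite{elbert}, and its square is convex \cite{el}. As $\nu\to\infty$,
\begin{equation}\label{eq:airy}
j_\nu=\nu+\chi\nu^{1/3}+O(\nu^{-1/3});
\end{equation}
see \cite[\S10.21(vii)]{dlmf}. Writing $\nu=(1+\lambda)/\rho$, concavity gives
\begin{equation}\label{eq:deriv}
\frac{\partial}{\partial\rho}\big(\rho\,j_{(1+\lambda)/\rho}\big)=j_\nu-\nu j_\nu'\ge j_0>0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:airy} and \eqref{eq:deriv}, the function $\rho\mapsto\rho\,j_{(1+\lambda)/\rho}$ increases strictly from $1+\lambda$ to $\infty$. So $p$ decreases continuously and strictly from $4\lambda/(1+\lambda)^2$ to $0$. If $\lambda\notin\Lambda$, then $p<1/d$ for all $\rho>0$. If $\lambda\in\Lambda$, then $p$ crosses $1/d$ exactly once, at the solution of \eqref{eq:rhoc}. Similarly, $q$ decreases strictly and crosses $1/d$ at $\rho=\lambda(d-1)$. This crossing comes later because $p<q$.

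Theorem \ref{thm:perc} says that $P(B)>0$ if and only if $\theta_T(p)>0$, and $P(A)>0$ if and only if $\theta_T(q)>0$. Since $\theta_T$ is zero below $1/d$ and positive above it, all three parts follow.
\end{proof}

Call $T$ \emph{spherically symmetric} if the number of children of $v$ depends only on $|v|$. For any $p\in(0,1)$ we have $p^{-m}=1+(1-p)\sum_{k=1}^mp^{-k}$. So for a probability measure $\mu$ on $T_n$, the double sum in the definition of capacity equals $1+(1-p)\sum_{k\le n}p^{-k}\sum_{v\in T_k}\mu(T^v)^2$. On a spherically symmetric tree the uniform measure minimizes each inner sum, and therefore
\begin{equation}\label{eq:sym}
\cp_p(T_n)^{-1}=1+(1-p)\sum_{k=1}^n\frac1{p^k|T_k|}.
\end{equation}

\begin{remark}\label{rem:examples}
Both cases of Theorem \ref{thm:main}(iii) occur. A Galton--Watson tree with mean $d\in(1,\infty)$ almost surely has branching number $d$ when it is infinite \cite{lyons90}. Averaged over the tree, the cluster of the root at parameter $1/d$ is a nondegenerate critical Galton--Watson process. Hence $\theta_T(1/d)=0$ almost surely.

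For the other case, let $v$ have eight children when $|v|$ is a power of two, and two children otherwise. Then $|T_n|\asymp n^22^n$. By \eqref{eq:sym} and Theorem \ref{thm:lyons}, $\br(T)=2$ and $\theta_T(1/2)>0$. This tree has the same critical curves as $\T_2$, but a different phase on each of them.
\end{remark}

\begin{remark}\label{rem:hyp}
The hypotheses in \cite{dd} are that $a_k\to0$ and that $\prod_{k\le n}(1+\lambda_k/(1+D_k))$ grows at most polynomially. The authors leave open how far the second can be relaxed. Suppose that $a_k\to0$ and \eqref{eq:H} fails. Then $D_\infty=\lim D_k$ is finite, and there is $\epsilon>0$ with $\lambda_k\ge\epsilon$ infinitely often. For such $k$,
\[
1+\lambda_{k+1}+D_{k+1}=\frac{\alpha_k}{a_k}\ge\frac{\epsilon}{(1+\epsilon+D_\infty)a_k}.
\]
By induction $\lambda_k\ge\epsilon$ for all large $k$, and then the same inequality gives $\lambda_k\to\infty$. This violates the growth condition, so the hypotheses of \cite{dd} imply \eqref{eq:H}.

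In this remaining case, a change of finitely many rates breaks the criterion of \cite{dd}. Take an integer $d\ge2+2D_\infty$ and replace each $\lambda_k$ by $\max(\lambda_k,5d)$. Then $a_k\le1/(5d)$, so $M>d$. But $\alpha_k\ge1/2$, so $b(1,n)\ge\alpha_1\cdots\alpha_{n-1}\sigma_n\ge d^{-n}$ and $E|\B|=\infty$ on $\T_d$. Given $a_k\to0$, condition \eqref{eq:H} is thus the weakest assumption on the tails of the rates that guarantees the criterion.
\end{remark}

\begin{remark}\label{rem:CE}
Fix $\lambda\in(0,1)$ and $\rho=0$. There is no $p$ for which $P(B)>0$ is equivalent to $\theta_T(p)>0$ on all trees. To see this, put $p_0=4\lambda/(1+\lambda)^2<1$. The gap is now a random walk with negative drift, and site $n$ turns blue exactly when the walk makes at least $n-1$ rises before hitting zero. As in \cite{djt},
\[
b(1,n)=\frac1{1+\lambda}\sum_{k\ge n-1}\frac1{k+1}\binom{2k}k\Big(\frac{p_0}4\Big)^k=O(n^{-3/2}p_0^n).
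\]
For any increasing sequence $(t_n)$ with $t_1=1$, giving each vertex of $T_n$ exactly $\lfloor t_{n+1}/|T_n|\rfloor$ children produces a spherically symmetric tree with $|T_n|\asymp t_n$.

If $|T_n|\asymp n^{5/4}p_0^{-n}$, then $E|\B\cap T_n|\to0$, so $P(B)=0$. Yet $\theta_T(p_0)>0$ by \eqref{eq:sym}. This rules out $p\ge p_0$. If $p<p_0$, take $|T_n|\asymp d^n$ with $p<1/d<p_0$. Then $\theta_T(p)=0$, while Theorem \ref{thm:main} gives coexistence for small $\rho>0$. In our construction a vertex that turns blue for some $\rho>0$ also turns blue for $\rho=0$, so $P_{\lambda,0}(B)>0$. We do not obtain a survival criterion for critical CE on general trees.
\end{remark}

\section{Proof of Theorem \ref{thm:exponents}}

\begin{proof}[Proof of Theorem \ref{thm:exponents}]
Here $|T_k|=d^{k-1}$. By \eqref{eq:deriv}, the function $\rho\mapsto dp-1$ has a simple zero at $\rho_c$. We saw in the proof of Theorem \ref{thm:perc} that the constants in Proposition \ref{prop:cap} and Lemma \ref{lem:moments} are uniform for $\rho$ near $\rho_c$. Together with \eqref{eq:sym}, those two results give
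\[
P(\B\cap T_n\ne\emptyset)\asymp\Big(1+\sum_{k=1}^n(dp)^{-k}\Big)^{-1},\qquad
E|\B\cap T_n|\asymp(dp)^n,
\]
uniformly in $n$ and in $\rho$ near $\rho_c$. Letting $n\to\infty$ in the first relation and summing the second proves (i). Setting $dp=1$ proves the first claim in (ii).

For the last claim let $\rho=\rho_c$, and let $c,K$ denote positive constants. Markov's inequality gives
\[
P(|\B|\ge n)\le P(\B\cap T_m\ne\emptyset)+\frac1n\sum_{k<m}E|\B\cap T_k|\le\frac Km+\frac{Km}n.
\]
Taking $m=\lceil\sqrt n\,\rceil$ proves the upper bound. For the lower bound put $Z=\sum_{k=m+1}^{2m}|\B\cap T_k|$, so that $EZ\ge cm$ and $P(Z>0)\le K/m$. At most $d^{k+k'-l}$ pairs $(x,y)\in T_k\times T_{k'}$ have $|x\wedge y|=l$. Hence Lemma \ref{lem:moments} gives $EZ^2\le Km^3$. For a small fixed $\epsilon>0$,
\[
E[Z;\,Z<\epsilon m^2]\le\epsilon m^2P(Z>0)\le\tfrac12EZ.
\]
By Cauchy--Schwarz, $P(Z\ge\epsilon m^2)\ge(EZ)^2/(4EZ^2)\ge c^2/(4Km)$. Now take $m=\lceil\sqrt{n/\epsilon}\,\rceil$.
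\end{proof}

\section{Proof of Theorem \ref{thm:curve}}

\begin{proof}[Proof of Theorem \ref{thm:curve}]
With $\nu=(1+\lambda)/\rho_c$, equation \eqref{eq:rhoc} becomes
\begin{equation}\label{eq:nu}
\frac{j_\nu}\nu=\frac{2\sqrt{\lambda d}}{1+\lambda}.
\end{equation}
By \eqref{eq:airy} and \eqref{eq:deriv}, the left side decreases strictly from $\infty$ to $1$ as $\nu$ runs over $(0,\infty)$.

As $\lambda$ tends to an endpoint of $\Lambda$, the right side of \eqref{eq:nu} tends to $1$. So $\nu\to\infty$, and \eqref{eq:airy} gives $j_\nu/\nu-1\sim\chi\nu^{-2/3}$. Solving for $\rho_c=(1+\lambda)/\nu$ proves (ii).

As $d\to\infty$ we have $\nu\to0$, and \eqref{eq:nu} then gives $\nu=O(d^{-1/2})$. Hence $j_\nu=j_0+O(d^{-1/2})$. Substituting in $\rho_c=2\sqrt{\lambda d}/j_\nu$ proves (iii).

It remains to prove (i). Analyticity follows from \eqref{eq:rhoc}, \eqref{eq:deriv}, and the analytic implicit function theorem. The right side of \eqref{eq:nu} is unchanged by $\lambda\mapsto1/\lambda$, hence so is $\nu$, and this gives $\rho_c(1/\lambda)=\rho_c(\lambda)/\lambda$. For every $r>0$,
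\[
\{\lambda\in\Lambda\colon\rho_c(\lambda)>r\}=\big\{\lambda>0\colon r^2j_{(1+\lambda)/r}^2-4\lambda d<0\big\}.
\]
Since $j_\nu^2$ is convex in $\nu$, this set is an interval. By (ii), $\rho_c$ tends to zero at both ends of $\Lambda$, so it attains a maximum. It is then nondecreasing to the left of a maximizer and nonincreasing to the right. A nonconstant analytic function is not constant on any interval, so both monotonicities are strict.
\end{proof}

\end{document}
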